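\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ve}{\varepsilon}

\title{A short route from the spatial coalescent on $\Z^2$\\
to Kingman's coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start the spatial coalescent on $\Z^2$ in a box of side $t^{\alpha/2}$ and
observe it at time $t^\beta$. Greven, Limic and Winter showed that the number
of blocks converges, as a process in $\beta$, to that of Kingman's coalescent
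at time $\log(\beta/\alpha)$. They also found the limit as a process in
$\alpha$, and the limit of the coalescent with rebirth.

We give a short proof of these results, in which the only random walk theorem
used is the local central limit theorem. The number of blocks is bounded
through a linear recursion for the expected length of the genealogical forest.
The limit is identified by showing that the pairwise coalescence clocks become
independent. A finite second moment of the migration kernel suffices.
\end{abstract}

\section{Introduction}

The spatial coalescent describes the ancestry of neutral populations subject
to migration and resampling, such as interacting Moran models and
Fisher--Wright diffusions. On $\Z^2$ two ancestral lines always meet, but only
the logarithm of their meeting time has a limit law. This is the source of
diffusive clustering \cite{CG}. Greven, Limic and Winter \cite{GLW} determined
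the genealogy behind it for general migration, delayed coalescence and dense
initial states.

Any such result has two parts. One must show that the order $t^\alpha$ initial
particles are reduced to a bounded number by time $t^\beta$, for every
$\beta>\alpha$. One must then identify the law of the few that remain. We
simplify both parts, as well as the passage to several boxes or times.
\begin{enumerate}
\item The obstacle to the first part is that particles leave the box, and
those which leave are more likely to survive. By Wald's identity, the total
squared displacement of the survivors is bounded in expectation by a multiple
of the length of the genealogical forest. Keeping track of this length closes
the pigeonhole argument in a few lines (Section~\ref{S:moment}).
\item Finitely many particles coalesce according to a deterministic function
of one clock per pair. Kingman's coalescent is the same function of
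independent exponential clocks. So it suffices to prove that the clocks become
independent, which follows from a two-particle estimate
(Section~\ref{S:sparse}).
\item A large but fixed sample of particles meets every block. This reduces
joint limit laws to finite systems (Section~\ref{S:joint}).
\end{enumerate}

\section{Models}

\subsection{The spatial coalescent}

Let $a(x,y)=a(0,y-x)$ be an irreducible transition kernel on $\Z^2$ with
\[
 \sigma^2:=\sum_z|z|^2a(0,z)<\infty,\qquad \mu:=\sum_z z\,a(0,z),
\]
and fix $\gamma\in(0,\infty)$. In the \emph{spatial coalescent} $C$, the
blocks of a partition perform independent rate one random walks with kernel
$a$, and two blocks at the same site merge at rate $\gamma$. The initial blocks
are called \emph{particles}, and $\#C_s$ is the number of blocks at time $s$.
The rates show that the process is \emph{consistent}: if some blocks are
selected at a given time on the basis of the past, then the blocks containing
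them form a spatial coalescent from that time on.

Let $K$ be Kingman's coalescent on $\N$ with pair rate one \cite{Kingman}, and
let $K^k$ be its restriction to $\{1,\dots,k\}$. The process $\#K$ starts from
$\infty$, jumps from $n$ to $n-1$ at rate $\binom n2$, has no fixed
discontinuities, and has finite mean at positive times. Since
$\#K^k_u\uparrow\#K_u$,
\begin{equation}\label{e:eps}
 \ve_k(u):=\E[\#K_u-\#K^k_u]\longrightarrow0\qquad(k\to\infty,\ u>0).
\end{equation}

We use two kinds of \emph{homogeneous start}. In the first, the numbers $F_z$
of particles at the sites $z$ are i.i.d.\ with mean in $(0,\infty)$. This
includes Poisson and Bernoulli fields. The second is the
\emph{$\delta$-thinned infinite start} of \cite{GLW}: put infinitely many
particles at each site, and remove those whose walk jumps before time
$\delta>0$. The others coalesce without moving during $[0,\delta]$. At time
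$\delta$ the occupation numbers are therefore independent copies of
$\#K_{\gamma\delta}$. Thus the second start is a case of the first, delayed by
$\delta$.

\subsection{The look-down construction}\label{S:look}

Given distinct times $\tau_{ij}$, $1\le i<j\le k$, the \emph{merging rule}
produces a partition-valued path as follows. Initially all labels are alive
and form singletons. If $i$ and $j$ are both alive just before $\tau_{ij}$,
then $j$ dies at that time and its block joins the block of $i$. Otherwise
nothing happens at $\tau_{ij}$. Each block contains exactly one living label.

Take independent walks $X_i$ and independent Poisson processes $\Pi_{ij}$ of
rate $\gamma$. Say that the pair $ij$ \emph{rings} at those points of
$\Pi_{ij}$ at which $X_i=X_j$, and let its \emph{clock} $\tau_{ij}$ be the
first such point. Two living labels have not yet rung, and they ring at rate
$\gamma$ while they share a site. So the merging rule gives the spatial
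coalescent, each block being located at the walk of its living label.

Now take instead $\tau_{ij}=v_{ij}+U_{ij}$, with constants $v_{ij}$ and
independent standard exponential variables $U_{ij}$. Then two living labels
merge at rate one from time $v_{ij}$ on, and never before. If all $v_{ij}=0$,
this is $K^k$.

\subsection{The coalescent with rebirth}

Take walks and Poisson processes as above, indexed by \emph{levels} $i\in\N$.
Whenever $ij$ rings, $i<j$, the block at level $j$ joins the block at level
$i$, and a new individual is born at level $j$. This is the \emph{spatial
coalescent with rebirth}. Following a block through the levels gives its
\emph{lineage}, and lineages form a spatial coalescent. For a thinned start,
the blocks present at time $\delta$ serve as the levels.

The \emph{Kingman coalescent with rebirth} is defined in the same way, without
walks and with every pair ringing at rate one. Run it on the time axis $\R$.
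For $\alpha\in(0,1)$ let $N_\alpha$ be the number of blocks at time $0$ which
contain an individual born by time $\log\alpha$. Equivalently, $N_\alpha$
counts the levels occupied at time $0$ by the lineages started from all levels
at time $\log\alpha$. Hence nothing changes if the process starts at some time
$\log\alpha_l\le\log\alpha$, or if rebirth stops at some time
$\log\alpha_u\ge\log\alpha$. The process $N$ is nondecreasing and
$N_\alpha\overset{d}{=}\#K_{\log(1/\alpha)}$, so it has no fixed
discontinuities. We take its right-continuous modification, with $N_0=1$.

Finally, let $0<\alpha\le u_1<\dots<u_m<1$. The \emph{merging coalescents}
consist of $m$ infinite families of singletons, all started at time $0$.
Family $r$ evolves as a separate Kingman coalescent until time
$\log(u_r/\alpha)$. It then joins a common pool, in which every two blocks
merge at rate one. Let $V_r$ be the number of blocks at time $\log(1/\alpha)$
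which meet one of the first $r$ families.

\section{Main results}

Put $\Lambda^{\alpha,t}:=[-t^{\alpha/2},t^{\alpha/2}]^2\cap\Z^2$, and let
$C^{\alpha,t}$ be the coalescent of the particles which start in this box.
Equip $\bar\N:=\{0,1,\dots,\infty\}$ with its usual compact topology. Path
spaces carry the Skorokhod topology, and $\Rightarrow$ denotes convergence in
law as $t\to\infty$.

\subsection{The time parameter}

For a general initial law, which may depend on $t$, consider three conditions.
\begin{itemize}
\item[(B)] $\sup_{z,t}\E[F_z]<\infty$.
\item[(S)] For every $k$ one can select, with probability tending to one, $k$
particles in $\Lambda^{\alpha,t}$ at mutual distances $t^{\alpha/2+o(1)}$. We
call them a \emph{$k$-sample}.
\item[(E)] For every $k$,
$\lim_{\beta\downarrow\alpha}\liminf_{t\to\infty}
\P\{\#C^{\alpha,t}_{t^\beta}\ge k\}=1$.
\end{itemize}

\begin{theorem}[Convergence in $\beta$]\label{T:1}
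Let $\alpha>0$. For every homogeneous start,
\begin{equation}\label{e:main}
 \big(\#C^{\alpha,t}_{t^\beta}\big)_{\beta}\ \Rightarrow\
 \big(\#K_{\log(\beta/\alpha)}\big)_{\beta}
\end{equation}
in $D([\alpha,\infty),\bar\N)$, and in $D([\alpha',\infty),\N_0)$ for all
$\alpha'>\alpha$. For an arbitrary start satisfying {\rm(B)}, these conclusions
hold if and only if {\rm(E)} holds, and {\rm(S)} implies {\rm(E)}.
\end{theorem}

\subsection{The space parameter}

Let $N^t_\alpha$ be the number of blocks of $C^{1,t}_t$ which contain a
particle that started in $\Lambda^{\alpha,t}$.

\begin{theorem}[Convergence in $\alpha$]\label{T:2}
For every homogeneous start and $0<\alpha_l<\alpha_u<1$,
\[
 (N^t_\alpha)_{\alpha\in[\alpha_l,\alpha_u]}\ \Rightarrow\
 (N_\alpha)_{\alpha\in[\alpha_l,\alpha_u]}.
\]
If every site is initially occupied, one may also take $\alpha_l=0$.
\end{theorem}

\subsection{Rebirth}

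Fix $0<\alpha\le u_1<\dots<u_m<1$. In the spatial coalescent with rebirth,
let \emph{family $r$} consist of the blocks located in $\Lambda^{\alpha,t}$ at
time $t^{u_r}$. Let $V^t_r$ be the number of blocks at time $t$ which contain
a member of one of the first $r$ families.

\begin{theorem}[Convergence with rebirth]\label{T:3}
If $\mu=0$, then $(V^t_1,\dots,V^t_m)\Rightarrow(V_1,\dots,V_m)$ for every
homogeneous start.
\end{theorem}

\begin{remark}[Comparison of statements]
Theorem~\ref{T:1} corresponds to Theorems 1--3 of \cite{GLW}, and
Theorems~\ref{T:2} and~\ref{T:3} to their Theorems 4 and 5. Exponential
moments are assumed there. A few details of those statements need adjustment.
\begin{itemize}
\item[(i)] The limit has pair rate one for every $\gamma$, as in the proofs
of \cite{GLW}.
\item[(ii)] The last part of their Theorem~1 assumes, besides (B), only that
the number of particles in the box tends to infinity. This is not enough. Put
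one particle at each point $(2^{2^j},0)$, $j\ge0$. All but at most one of the
particles in $\Lambda^{\alpha,t}$ then lie in $\Lambda^{\alpha/2,t}$. By
Proposition~\ref{P:moment}, $\E[\#C^{\alpha,t}_{t^\alpha}]$ is bounded, so (E)
and \eqref{e:main} fail. Their proof uses a form of (S). Theorem~\ref{T:1}
covers every start with (B) for which the conclusion is true.
\item[(iii)] In their Theorem~4 one must exclude intensity zero, and also
$\alpha_l=0$ for a Poisson start. In these cases the smallest box is empty
with a probability that does not vanish.
\item[(iv)] We read their Theorem~5 as in its proof. Blocks are counted if
they contain a member of a family, the limiting families start at time $0$,
and a thinned start is reduced to an i.i.d.\ one. The walk is centred, as in
\cite[Section~9]{GLW}. A drift would carry the first family to distance of
order $t^{u_2}$ from the box by time $t^{u_2}$, and so change the merging
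times.
\end{itemize}
\end{remark}

\paragraph{Outline.}
Section~\ref{S:prelim} treats two particles and Section~\ref{S:sparse}
finitely many. Section~\ref{S:dense} states the moment bound, which is proved
in Section~\ref{S:moment} using only Lemmas~\ref{L:pair} and~\ref{L:wald}.
Theorem~\ref{T:1} is proved in Section~\ref{S:time}, and Theorems~\ref{T:2}
and~\ref{T:3} in Section~\ref{S:joint}.

\paragraph{Earlier work.}
For simple random walks with instantaneous coalescence, the limit for finitely
many particles is due to Cox and Griffeath \cite{CG}, and the moment bound to
Bramson, Cox and Griffeath \cite{BCG}. The proof in \cite{GLW} adapts both.
Its moment bound uses an auxiliary system in which coalescence is periodically
switched off, together with an inductive exponential tail estimate. Its finite
particle limit follows the induction on the number of particles in \cite{CG},
supplemented by asymptotic exchangeability. It also invokes an entrance law
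theorem of Donnelly and a multiscale theorem from \cite{CG}. None of these is
needed here.

We do keep several known ideas. The look-down construction is that of Donnelly
and Kurtz \cite{DK}. Pairing particles within cells goes back to Bramson and
Griffeath \cite{BG} and is also the basis of \cite{BCG}. Lemma~\ref{L:pair}(b)
is a version of the Erd\H{o}s--Taylor estimate \cite{ET}. Restarting at a time
$t^{\alpha'}$ with $\alpha'\downarrow\alpha$ is taken from \cite{GLW}. The
principle that point processes without common jumps become independent on the
scale of their compensators is due to Meyer \cite{Meyer}.

Related independence statements were obtained by other methods by Oliveira
\cite{Oliveira}, for meeting times on finite graphs, and by Lygkonis and
Zygouras \cite{LZ}, for planar collision local times. On the torus, Beltr\'an,
Chavez and Landim \cite{BCL} use a martingale problem for the number of
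blocks, taking a moment bound and many-particle estimates of Cox as input.

\section{Preliminaries}\label{S:prelim}

\subsection{Conventions}

For random $Y_t$, the notation $Y_t=t^{b+o(1)}$ means that
$\log Y_t/\log t\to b$ in probability. Limit statements proved for all
deterministic starting points satisfying such relations also hold
conditionally on random ones, by passing to almost surely convergent
subsequences.

\subsection{Two particles}

Let $X$ be one walk, $D$ the difference of two independent walks, and $\tau$
their clock. Write $\P_x$ when $D(0)=x$, and put
\[
 p_u(x):=\P_x\{D(u)=0\},\qquad G_T(x):=\int_0^Tp_u(x)\,du.
\]
The walk $D$ is symmetric and irreducible, and
$\E|D(u)-D(0)|^2=2\sigma^2u$. The local central limit theorem gives a
nondegenerate centred Gaussian density $\varphi$ such that
\begin{equation}\label{e:lclt}
 \sup_x\big|u\,p_u(x)-\varphi(x/\sqrt u)\big|\longrightarrow0
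 \qquad(u\to\infty).
\end{equation}
For integer $u$ this is \cite[P7.9]{Spitzer}. Other values of $u$ follow by
convolution with the tight family $(p_v)_{0\le v\le1}$.

In particular $p_u(x)=O(1/u)$ uniformly in $x$. By Cauchy--Schwarz, also
$\P\{X(u)=x\}\le p_{u/2}(0)=O(1/u)$. So for $Y=X$ or $Y=D$, any starting
point, and $b>0$,
\begin{equation}\label{e:anti}
 \sup_{u\ge t^b}\ \sup_{y\in\R^2}
 \P\big\{|Y(u)-y|\le\sqrt u/\log t\big\}\longrightarrow0 .
\end{equation}
Together with Chebyshev's inequality, this gives for $u=t^{b+o(1)}$
\begin{equation}\label{e:dist}
 |D(u)|=
 \begin{cases}
 t^{b/2+o(1)}&\text{if }|D(0)|\le t^{b/2+o(1)},\\
 t^{\theta/2+o(1)}&\text{if }|D(0)|=t^{\theta/2+o(1)},\ \theta>b.
 \end{cases}
\end{equation}
The same holds for $X$ if $\mu=0$.

\begin{lemma}[One clock]\label{L:pair}\leavevmode
\begin{itemize}
\item[(a)] There is $c_0>0$ such that $\P_x\{\tau\le h\}\ge c_0/\log(2h)$
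whenever $h\ge1$ and $|x|^2\le2h$.
\item[(b)] If $\log|x_t|^2/\log t\to\theta\in(0,\infty]$ and
$T_t=t^{b+o(1)}$ with $b>0$, then
$\P_{x_t}\{\tau>T_t\}\to1\wedge(\theta/b)$.
\end{itemize}
\end{lemma}

\begin{proof}
The expected number of rings up to time $T$ is $\gamma G_T(x)$. By the strong
Markov property at $\tau$, the quantity $\P_x\{\tau\le T\}(1+\gamma G_T(0))$
lies between the expected numbers of rings up to times $T$ and $2T$. Hence
\begin{equation}\label{e:green}
 \frac{G_T(x)}{\gamma^{-1}+G_T(0)}\le\P_x\{\tau\le T\}
 \le\frac{G_{2T}(x)}{\gamma^{-1}+G_T(0)} .
\end{equation}
In (a), $G_h(0)=O(\log(2h))$ and $G_h(x)$ is bounded away from zero. For large
$h$ the latter follows by integrating \eqref{e:lclt} over $[h/2,h]$, and for
bounded $h$ from irreducibility. In (b), substitute $u=t^v$. By \eqref{e:lclt}
and bounded convergence,
\[
 \frac{G_{T_t}(x_t)}{\log t}
 =o(1)+\int_0^{b+o(1)}t^vp_{t^v}(x_t)\,dv
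 \longrightarrow\varphi(0)(b-\theta)^+ .
\]
The same limit holds with $2T_t$, and $G_{T_t}(0)/\log t\to\varphi(0)b$.
Now use \eqref{e:green}.
\end{proof}

\subsection{Monotone paths}

\begin{lemma}[From marginals to paths]\label{L:paths}
Let $Y^t$ and $Y$ be monotone c\`adl\`ag $\bar\N$-valued processes on a compact
interval or a closed half-line. Suppose that $Y$ has no fixed discontinuities
and that, for each $M\in\N$, all jumps of $Y\wedge M$ have size one. If the
finite-dimensional distributions converge, then $Y^t\Rightarrow Y$.
\end{lemma}

\begin{proof}
It suffices to treat compact intervals. Truncation at a large $M$ is uniformly
small in $\bar\N$, so we may assume that all values are at most $M$. Along any
sequence of values of $t$, Skorokhod's representation lets us assume almost
sure convergence on a countable dense set containing the endpoints. By
monotonicity, for each $j$ the time of passage between $j$ and $j+1$ converges.
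The limiting passage times are distinct and interior. A piecewise linear time
change tending to the identity therefore maps $Y^t$ to $Y$.
\end{proof}

\section{Sparse particles}\label{S:sparse}

Consider $k$ particles. For a pair $e=ij$ put $D_e:=X_i-X_j$, and assume
\begin{equation}\label{e:sparse}
 |D_e(0)|=t^{\theta_e/2+o(1)},\qquad\theta_e\in(0,\infty).
\end{equation}

\begin{proposition}[Independent clocks]\label{P:clocks}
Under \eqref{e:sparse}, $(\log\tau_e/\log t)_e\Rightarrow(\xi_e)_e$, where the
$\xi_e$ are independent and $\P\{\xi_e>b\}=H_e(b):=1\wedge(\theta_e/b)$.
\end{proposition}

\begin{proof}
The marginals converge by Lemma~\ref{L:pair}(b). Let $(\xi_e)_e$ be a
subsequential limit of the vector. We must prove independence.

\smallskip\noindent\emph{Step 1 (Martingales).}
Let $0<b<b'$. By \eqref{e:dist},
$|D_e(t^b)|=t^{(\theta_e\vee b)/2+o(1)}$. Condition on the past of all walks
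and Poisson processes at time $t^b$. By Lemma~\ref{L:pair}(b), the probability
that $e$ does not ring during $(t^b,t^{b'}]$ converges in probability to
$H_e(b')/H_e(b)$. The limiting marginals are continuous, so for every event
$A=\{\xi_f>c_f\text{ for all }f\}$ with all $c_f\le b$,
\[
 \P(A\cap\{\xi_e>b'\})=\P(A\cap\{\xi_e>b\})\,H_e(b')/H_e(b).
\]
These events form a $\pi$-system. Hence the processes
\[
 Z_e(b):=\mathbf 1\{\xi_e>b\}/H_e(b),\qquad Z_e(0)=1,
\]
are martingales in the filtration which they jointly generate.

\smallskip\noindent\emph{Step 2 (No ties).}
Let $e\ne f$ and $b,\ve>0$. One of the two walks of $e$ does not belong to
$f$. It is independent of $\tau_f$ and of the other walk of $e$. By
\eqref{e:anti}, outside an event of vanishing probability,
$t^b<\tau_f<\infty$ implies $|D_e(\tau_f)|\ge t^{b/2}/\log t$. By
Lemma~\ref{L:pair}(b), uniformly over such positions, the probability that $e$
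rings within a further time $t^{b+\ve}$ is at most $\ve/b+o(1)$. The strong
Markov property at $\tau_f$ gives
\[
 \limsup_t\P\{t^b<\tau_f<\tau_e\le t^{b+\ve}\}
 \le\big(H_f(b)-H_f(b+\ve)\big)\frac\ve b\le\frac{\ve^2}{b^2}.
\]
Since $\tau_e\neq\tau_f$ almost surely, it follows that
$\P\{\xi_e,\xi_f\in(b,b+\ve)\}\le2\ve^2/b^2$. Sum over
$b\in\theta_e+\ve\N_0$ and let $\ve\to0$. This gives $\P\{\xi_e=\xi_f\}=0$.

\smallskip\noindent\emph{Step 3 (Product).}
Fix numbers $b_e>0$. The martingales $Z_e(\cdot\wedge b_e)$ have bounded total
variation and no common jumps. By integration by parts their product is a
martingale. Its mean is one, so
$\P\{\xi_e>b_e\text{ for all }e\}=\prod_eH_e(b_e)$.
\end{proof}

\begin{corollary}[Finitely many particles]\label{C:sparse}
Assume \eqref{e:sparse}. The partitions at finitely many times
$t^{\beta_l+o(1)}$, $\beta_l>0$, converge jointly in law. The limit is given by
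the partitions at the times $\log\beta_l$ which the merging rule produces from
the clocks $\log\theta_e+U_e$. In particular, if all $\theta_e=\alpha$ and
$\beta_l>\alpha$, the limit is $(K^k_{\log(\beta_l/\alpha)})_l$.
\end{corollary}

\begin{proof}
The partitions depend only on the relative order of the clocks and the
observation times. In the limit no clock ties with another clock or with an
observation time, and $\log\xi_e\overset{d}{=}\log\theta_e+U_e$.
\end{proof}

\section{Dense particles}\label{S:dense}

In this section assume (B), write $C=C^{\alpha,t}$, and put
\[
 n(s):=\E[\#C_s],\qquad L(s):=\int_0^sn(u)\,du.
\]
Thus $L(s)$ is the expected length of the genealogical forest up to time $s$.

\begin{proposition}[Moment bound]\label{P:moment}
For every $\beta>\alpha$ we have $L(t^\beta)=O(t^\beta)$. Since $n$ is
nonincreasing, it follows that $n(t^\beta)=O(1)$.
\end{proposition}

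The length of the forest also controls where the survivors are.

\begin{lemma}[Displacement of survivors]\label{L:wald}
With $Y_i(s):=X_i(s)-X_i(0)-\mu s$,
\[
 \E\Big[\sum_{i\text{ alive at }s}|Y_i(s)|^2\Big]\le\sigma^2L(s).
\]
\end{lemma}

\begin{proof}
Condition on the initial state. The death time $\zeta_i$ of label $i$ is a
stopping time, and $|Y_i(u)|^2-\sigma^2u$ is a martingale. Therefore
\[
 \E\big[|Y_i(s)|^2;\,\zeta_i>s\big]\le\E|Y_i(s\wedge\zeta_i)|^2
 =\sigma^2\E[s\wedge\zeta_i].
\]
Sum over $i$ and use $\sum_i(s\wedge\zeta_i)=\int_0^s\#C_u\,du$.
\end{proof}

\begin{corollary}[Dense becomes sparse]\label{C:dense}
Let $\alpha'>\alpha$ and $s=t^{\alpha'}$. Then $\#C_{2s}$ is tight, and all
distances between distinct blocks at time $2s$ are $t^{\alpha'/2+o(1)}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:moment}, the number of labels alive at time $s$ is
tight. By that proposition and Lemma~\ref{L:wald}, with probability tending to
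one they all lie within distance $\sqrt s\log t$ of $\mu s$. Apply
\eqref{e:dist} on $[s,2s]$ to each pair of their walks.
\end{proof}

\section{The limit in time (Proof of Theorem~\ref{T:1})}\label{S:time}

Assume (B) and write $C=C^{\alpha,t}$. Condition (E) is necessary because
$\#K_u\to\infty$ as $u\downarrow0$.

\smallskip\noindent\emph{Step 1 {\rm((E)} is sufficient\/{\rm)}.}
Fix $\alpha<\beta_1<\dots<\beta_m$ and integers $j_1,\dots,j_m$. For
$k\le\infty$, with $K^\infty:=K$, put
\[
 A_t:=\{\#C_{t^{\beta_l}}\ge j_l\ \forall l\},\qquad
 \psi_k(\theta):=\P\{\#K^k_{\log(\beta_l/\theta)}\ge j_l\ \forall l\}.
\]
Then $\psi_k\uparrow\psi_\infty$, and each $\psi_k$ is continuous on
$(0,\beta_1)$. Let $\alpha'\in(\alpha,\beta_1)$ and
$\nu_t:=\#C_{2t^{\alpha'}}$. The Markov property at time $2t^{\alpha'}$ and
Corollaries~\ref{C:dense} and~\ref{C:sparse} give
$\P(A_t)=\E[\psi_{\nu_t}(\alpha')]+o(1)$. So for every finite $k$,
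\[
 \psi_k(\alpha')\liminf_t\P\{\nu_t\ge k\}
 \le\liminf_t\P(A_t)\le\limsup_t\P(A_t)\le\psi_\infty(\alpha').
\]
Let $\alpha'\downarrow\alpha$, use (E), and then let $k\to\infty$. We obtain
$\P(A_t)\to\psi_\infty(\alpha)$. By (E) and monotonicity, also
$\#C_{t^\alpha}\to\infty$ in probability. Thus the finite-dimensional
distributions converge on $[\alpha,\infty)$, and Lemma~\ref{L:paths} gives both
forms of \eqref{e:main}.

\smallskip\noindent\emph{Step 2 {\rm((S)} implies {\rm(E))}.}
By consistency and Corollary~\ref{C:sparse}, the members of a $k$-sample are
in distinct blocks at time $t^\beta$ with limiting probability
$(\alpha/\beta)^{\binom k2}$. This tends to one as $\beta\downarrow\alpha$.

\smallskip\noindent\emph{Step 3 (Homogeneous starts).}
For a small $c=c(k)>0$, choose $k$ squares of side $ct^{\alpha/2}$ in the box,
at distance at least $ct^{\alpha/2}$ from each other and from the origin. For
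an i.i.d.\ start they are all occupied with probability tending to one. Taking
one particle from each proves (S).

The thinned start is an i.i.d.\ start observed at the times $t^\beta-\delta$.
The paths are monotone and the limit has no fixed discontinuities. So
replacing $t^\beta$ by any time $t^{\beta+o(1)}$ does not change the limits of
the finite-dimensional distributions, and Lemma~\ref{L:paths} applies again.
\qed

\section{Joint limits (Proof of Theorems~\ref{T:2} and~\ref{T:3})}
\label{S:joint}

\begin{lemma}[A sample meets every block]\label{L:sample}
Assume {\rm(B)} and {\rm(S)}. Let $S$ be a $k$-sample and $T_t=t^{\beta+o(1)}$
with $\beta>\alpha$. Then
\[
 \limsup_t\P\big\{\text{some block of }C^{\alpha,t}_{T_t}\text{ misses }S\big\}
 \le\ve_k(\log(\beta/\alpha)).
\]
\end{lemma}

\begin{proof}
Let $W$ count all blocks, and let $W'\le W$ count those which meet $S$. For
every $M\in\N$,
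\[
 \P\{W\ne W'\}\le\P\{W>M\}+\E[W\wedge M]-\E[W'\wedge M].
\]
With $u=\log(\beta/\alpha)$, Section~\ref{S:time} gives $W\Rightarrow\#K_u$,
and Corollary~\ref{C:sparse} gives $W'\Rightarrow\#K^k_u$. Let $t\to\infty$
and then $M\to\infty$.
\end{proof}

The lemma and Corollary~\ref{C:sparse} are unaffected by a time shift of
$\delta$. So in both proofs we may assume an i.i.d.\ start.

\subsection{Proof of Theorem~\ref{T:2}}

Fix $0<\alpha_1<\dots<\alpha_m<1$ and $k$. Choose a $k$-sample $S_r$ in each
box $\Lambda^{\alpha_r,t}$ as in Step~3 above. For $r\le r'$, distinct
particles of $S_r$ and $S_{r'}$ are at distance of order $t^{\alpha_{r'}/2}$.
Let $W^t_r$ count the blocks at time $t$ which meet $S_1\cup\dots\cup S_r$.

By Corollary~\ref{C:sparse}, $(W^t_r)_r\Rightarrow(W_r)_r$. Here the $W_r$ are
the corresponding counts at time $0$ in a Kingman coalescent into which $k$ new
individuals enter at each time $\log\alpha_r$. By Lemma~\ref{L:sample},
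\[
 \limsup_t\P\{W^t_r\ne N^t_{\alpha_r}\}\le\ve_k(\log(1/\alpha_r)).
\]

The same vector $(W_r)_r$ appears in the Kingman coalescent with rebirth. At
each time $\log\alpha_r$, mark the lineages at the $k$ lowest levels not
occupied by lineages marked before. Then $W_r\le N_{\alpha_r}$, while $W_r$ is
at least the number of blocks of the $r$th sample alone. That number has the
law of $\#K^k_{\log(1/\alpha_r)}$, so
$\P\{W_r\ne N_{\alpha_r}\}\le\ve_k(\log(1/\alpha_r))$. Letting $k\to\infty$ and
using \eqref{e:eps} proves convergence of the finite-dimensional
distributions.

If all sites are occupied, then $1\le N^t_0\le N^t_\alpha$ for every
$\alpha>0$, and $\P\{N_\alpha=1\}\to1$ as $\alpha\downarrow0$. So $\alpha=0$
may be included. The theorem now follows from Lemma~\ref{L:paths} and the next
lemma, which concerns only the limit. It is related to the description of the
loss of types in the Moran model in \cite{ALS}; we give a direct proof.

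\begin{lemma}[Unit jumps]
Almost surely, all jumps of $N$ have size one.
\end{lemma}

\begin{proof}
Let $s+2\ve<0$. From time $s+2\ve$ on, let $A\le B$ be the numbers of levels
occupied by the lineages started at the times $s$ and $s+\ve$. The pair $(A,B)$
jumps to $(A-1,B-1)$ at rate $\binom A2$, and to $(A,B-1)$ at rate
$\binom B2-\binom A2$. Put
\[
 f(A,B):=\frac{(B-A)(B-A-1)}{A(A+1)B(B+1)} .
\]
Substitution shows that the generator maps $f$ to $-f$ when $A\ge2$, and to at
most $-f$ when $A=1$. Hence $f(A,B)$ is a supermartingale.

Its initial value is at most $1/(A(A+1))$, where
$A\overset{d}{=}\#K_{2\ve}$. The generator of $\#K$ maps $1/n$ to at most
$1/2$, and $1/(n(n+1))$ to at most $1/n$. Apply Dynkin's formula to $\#K^k$ and
let $k\to\infty$. This gives $\E[1/\#K_u]\le u/2$, and then
$\E[1/(\#K_u(\#K_u+1))]\le u^2/4$. So $\E[f(A,B)]\le\ve^2$ at time $0$, and
\[
 \P\{N_{e^{s+\ve}}-N_{e^s}\ge2,\ N_{e^{s+\ve}}\le M\}\le M^2(M+1)^2\ve^2.
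\]
Cover a compact subinterval of $(-\infty,0)$ by $O(1/\ve)$ intervals of length
$\ve$. Let $\ve\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:3}}

Put $u_{m+1}:=1$ and $s_r:=t^{u_r}$. The levels perform independent walks, so
the mean number of levels at a site is constant in time. With
$\eta:=\P\{F_0\ge1\}>0$, a set $Q$ of sites is empty at time $s$ with
probability at most
\[
 \prod_x\big(1-\eta\,\P\{X(s)\in Q\mid X(0)=x\}\big)\le e^{-\eta\#Q}.
\]
Thus each family satisfies (B) and (S). Choose a $k$-sample $S_r$ from family
$r$ at time $s_r$.

Apply Lemma~\ref{L:sample} with $T_t=t-s_r$. Up to an asymptotic error
probability $\ve_k(\log(1/\alpha))$, every block at time $t$ which meets family
$r$ also meets $S_r$. The same bound holds for the first $k$ members of each
family of the merging coalescents, since each family on its own is a Kingman
coalescent. By \eqref{e:eps}, it remains to prove the following for $r=m$.
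\begin{quote}
The partition of $S_1\cup\dots\cup S_r$ at time $s_{r+1}$ converges in law to
the partition at time $\log(u_{r+1}/\alpha)$ of the first $r$ families of the
merging coalescents, each restricted to $k$ members.
\end{quote}

For $r=1$ this is Corollary~\ref{C:sparse}. Let $r\ge2$, and assume the claim
for $r-1$. At time $s_r$, each lineage sampled earlier has performed a centred
walk from a point of the box for a time $(1-o(1))s_r$. By \eqref{e:dist} and
$u_r>\alpha$, it is at distance $t^{u_r/2+o(1)}$ from every point of the box.
Until two such lineages merge, their difference is a copy of $D$. This copy
starts at a time $o(s_r)$ from a point of norm at most $t^{u_r/2+o(1)}$. So if
they are distinct at time $s_r$, their distance is also $t^{u_r/2+o(1)}$.

Condition on the past at time $s_r$. Apply Corollary~\ref{C:sparse} for the
duration $s_{r+1}-s_r=t^{u_{r+1}+o(1)}$, with $\theta_e=\alpha$ for pairs
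within $S_r$ and $\theta_e=u_r$ for all other pairs. In the limit, $S_r$ first
coalesces alone for a time $\log(u_r/\alpha)$. It then coalesces together with
the older blocks for a time $\log(u_{r+1}/u_r)$. This is the transition of the
merging coalescents, and the induction is complete. \qed

\section{Proof of the moment bound}\label{S:moment}

Let $T:=t^\beta$. By (B) there is $R=O(t^{\alpha/2})$ with $R\ge t^{\alpha/2}$
and $n(0)\le R^2$. With $c_0$ from Lemma~\ref{L:pair}(a), put
\[
 q:=\frac{c_0}{4\log(2T)},
\]
and take $t$ so large that $q<1/2$.

\begin{lemma}[One step]\label{L:step}
Suppose that $n(s)\le b$ and $L(s)\le w$, where $100\le b\le R^2$. Put
\[
 \ell^2:=R^2+4\sigma^2w/b,\qquad h:=100\,\ell^2/b .
\]
If $h\le T$, then $n(s+h)\le(1-q)b$ and $L(s+h)\le w+100\,\ell^2$.
\end{lemma}

\begin{proof}
The second bound holds because $n$ is nonincreasing. For the first, note that
$1\le h\le\ell^2$. A label outside the square $\mu s+[-2\ell,2\ell]^2$ at time
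$s$ has $|Y_i(s)|>\ell$. By Lemma~\ref{L:wald}, the expected number of such
living labels is at most $\sigma^2w/\ell^2\le b/4$.

Cover the square by at most $(4\ell/\sqrt h+1)^2\le25\ell^2/h=b/4$ disjoint
cells of side $\sqrt h$. In each cell, split the living labels into disjoint
pairs, leaving at most one unpaired. The expected number of pairs is at least
$(n(s)-b/2)/2$.

By Lemma~\ref{L:pair}(a), each pair rings during $(s,s+h]$ with conditional
probability at least $4q$. If it does, at least one of its two labels is dead
at time $s+h$. Hence
\[
 n(s+h)\le n(s)-2q\big(n(s)-b/2\big)=(1-2q)n(s)+qb\le(1-q)b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:moment}]
Fix a constant $M\ge100$. Define
\[
 b_j:=(1-q)^jR^2,\qquad w_0:=0,\qquad
 w_{j+1}:=\Big(1+\frac{400\sigma^2}{b_j}\Big)w_j+100R^2,
\]
and let $J$ be the first index with $b_J\le M$. Then $J=O(\log^2t)$, and
summing a geometric series gives $\sum_{j<J}1/b_j\le1/(Mq)$. Therefore
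\[
 w_J\le100JR^2\exp\Big(\frac{400\sigma^2}{Mq}\Big)
 \le t^{\alpha+1600\sigma^2\beta/(c_0M)+o(1)} .
\]
Since $\beta>\alpha$, we can choose $M$ so that $w_J\le T$ for all large $t$.

The step length in Lemma~\ref{L:step} for the values $(b_j,w_j)$ is
$h_j=(w_{j+1}-w_j)/b_j$. So $s:=\sum_{j<J}h_j\le w_J\le T$, and in particular
each $h_j\le T$. Applying the lemma $J$ times gives $n(s)\le M$ and
$L(s)\le T$. Hence $L(T)\le L(s)+MT\le(1+M)T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} G.~Achaz, A.~Lambert and E.~Schertzer.
The sequential loss of allelic diversity. arXiv:1801.00683.

\bibitem{BCL} J.~Beltr\'an, E.~Chavez and C.~Landim.
From coalescing random walks on a torus to Kingman's coalescent.
arXiv:1803.03199.

\bibitem{BCG} M.~Bramson, J.~T.~Cox and D.~Griffeath.
Consolidation rates for two interacting systems in the plane.
\emph{Probab. Theory Related Fields} 73 (1986), 613--625.

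\bibitem{BG} M.~Bramson and D.~Griffeath.
Asymptotics for interacting particle systems on $\Z^d$.
\emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CG} J.~T.~Cox and D.~Griffeath.
Diffusive clustering in the two dimensional voter model.
\emph{Ann. Probab.} 14 (1986), 347--370.

\bibitem{DK} P.~Donnelly and T.~G.~Kurtz.
A countable representation of the Fleming--Viot measure-valued diffusion.
\emph{Ann. Probab.} 24 (1996), 698--742.

\bibitem{ET} P.~Erd\H{o}s and S.~J.~Taylor.
Some problems concerning the structure of random walk paths.
\emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 137--162.

\bibitem{GLW} A.~Greven, V.~Limic and A.~Winter.
Coalescent processes arising in a study of diffusive clustering.
arXiv:math/0703875, version dated July 12, 2009.

\bibitem{Kingman} J.~F.~C.~Kingman.
The coalescent. \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{LZ} D.~Lygkonis and N.~Zygouras.
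A multivariate extension of the Erd\H{o}s--Taylor theorem. arXiv:2202.08145.

\bibitem{Meyer} P.-A.~Meyer.
D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight.
\emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, Springer,
1971.

\bibitem{Oliveira} R.~I.~Oliveira.
Mean field conditions for coalescing random walks.
\emph{Ann. Probab.} 41 (2013), 3420--3461.

\bibitem{Spitzer} F.~Spitzer.
\emph{Principles of Random Walk}, second edition. Springer, 1976.

\end{thebibliography}
\end{document}
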